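\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\title{Joint universality of the Selberg zeta-functions\\ of hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\meas}{meas}

\begin{document}
\maketitle

\begin{abstract}
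Let $X_1,\ldots,X_m$ be oriented hyperbolic manifolds of the same dimension $n\geq2$ with distinct trace fields, each either of finite volume or convex cocompact with Zariski dense fundamental group. We prove that their Selberg zeta-functions are jointly universal in strips to the left of the critical exponents. In particular the Selberg zeta-function of every oriented hyperbolic $3$-manifold of finite volume is universal in $\frac{11}6<\Re(s)<2$. No arithmeticity is assumed, and no hypothesis is made on linear relations between the lengths of closed geodesics.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Voronin \cite{Vor} proved that the vertical shifts of the Riemann zeta-function approximate zero-free analytic functions in the right half of the critical strip. A basic problem of the subject is to decide which other zeta-functions have this property, see \cite{Mat}. For the Selberg zeta-function it was established by Drungilas, Garunk\v stis and Ka\v c\.enas \cite{DGK} in the case of the modular group. Mishou \cite{Mis} proved a joint theorem for principal congruence subgroups, and Hashimoto \cite{Has} treated subgroups of the modular group and groups derived from quaternion algebras. These papers concern arithmetic surfaces whose closed geodesics correspond to units in real quadratic fields, so that the linear relations between the lengths are known. On a general hyperbolic manifold they are not. As far as we know, universality has remained open in every dimension $n\geq3$ and in infinite volume, and no joint theorem has been proved for non-arithmetic manifolds. This paper treats all three cases.

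Let $X=\Gamma\backslash\mathbb H^n$, where $n\geq2$ and $\Gamma\subset\mathrm{SO}(n,1)^\circ$ is discrete and torsion-free. We call $X$ \emph{admissible} if it has finite volume, or if $\Gamma$ is convex cocompact and Zariski dense in $\mathrm{SO}(n,1)$. In the first case Zariski density is automatic by Borel's theorem. The \emph{trace field} of $X$ is $\K_X=\Q(\tr\Ad\gamma:\gamma\in\Gamma)$. Let $\mathcal P$ be the set of primitive loxodromic conjugacy classes of $\Gamma$, and write $\ell(\gamma)$ for the length and $R_\gamma\in\mathrm{SO}(n-1)$ for the holonomy of $\gamma$. The Selberg zeta-function is
\begin{equation}\label{Z}
Z_X(s)=\exp\Big(-\sum_{\gamma\in\mathcal P}\sum_{\nu\geq1}\frac{e^{-s\nu\ell(\gamma)}}{\nu\det(1-e^{-\nu\ell(\gamma)}R_\gamma^\nu)}\Big),\qquad(\Re(s)>\delta),
\end{equation}
where $\delta>0$ is the critical exponent of $\Gamma$. The prime geodesic theorem holds with a power saving \cite{Naud,Sto,MMO}: there are $\theta<\delta$ and $\delta=s_0>s_1\geq\dots\geq s_J>0$, with $J\geq0$, such that
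\begin{equation}\label{PGT}
\pi_\Gamma(x):=\#\{\gamma\in\mathcal P:\ell(\gamma)\leq x\}=\sum_{j=0}^J\Li(e^{s_jx})+O(e^{\theta x}).
\end{equation}
We fix any such $\theta$ with $\theta>\max(\delta/2,\delta-1)$ and put
\[
D_X=\Big\{s\in\C:\frac{\delta+\theta}2<\Re(s)<\delta\Big\}.
\]

\begin{thm}\label{main}
Let $X_1,\ldots,X_m$ be admissible manifolds of the same dimension with pairwise distinct trace fields. For each $k$, let $K_k\subset D_{X_k}$ be compact with connected complement, and let $f_k$ be continuous and zero-free on $K_k$ and analytic in its interior. Then for every $\eps>0$
\[
\liminf_{T\to\infty}\frac1T\meas\Big\{t\in[0,T]:\max_{1\leq k\leq m}\max_{s\in K_k}|Z_{X_k}(s+it)-f_k(s)|<\eps\Big\}>0.
\]
\end{thm}

We express this conclusion by saying that the functions are \emph{jointly universal}, or \emph{universal} when $m=1$. For $m=1$ the condition on the trace fields is empty. For $m\geq2$ some condition is necessary, since Sunada's construction \cite{Sun} gives different manifolds with the same zeta-function. For closed surfaces our condition excludes very little. A marked surface is determined by finitely many of the numbers $\tr\Ad\gamma=1+2\cosh\ell(\gamma)$, so for a given closed surface $X$ the pair $Z_X,Z_Y$ is jointly universal for all but countably many closed surfaces $Y$.

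We do not claim that the strip is optimal, but it is explicit whenever \eqref{PGT} is.

\begin{thm}\label{three}
The Selberg zeta-function of any oriented hyperbolic $3$-manifold of finite volume is universal in the strip $\frac{11}6<\Re(s)<2$.
\end{thm}
\begin{proof}
Here $\delta=2$, and Sarnak \cite{Sar} proved \eqref{PGT} for every $\theta>\frac53$. Apply Theorem \ref{main}.
\end{proof}

As usual, joint universality gives functional independence and zeros of linear combinations.

\begin{thm}\label{indep}
Suppose that the manifolds in Theorem \ref{main} have finite volume. Then the functions $Z_{X_k}^{(j)}(s)$, for $1\leq k\leq m$ and $j\geq0$, are algebraically independent over $\C(s)$. If $m\geq2$ and $c_1,\ldots,c_m\neq0$, then in every open vertical substrip of $\bigcap_kD_{X_k}$ the function $\sum_kc_kZ_{X_k}(s)$ has $\gg T$ zeros with $0<\Im(s)<T$, for large $T$.
\end{thm}

The method also works in higher rank. For $\gamma\in\mathrm{SL}_d(\R)$ let $\ell(\gamma)$ be the logarithm of the spectral radius. For $\mathrm{SO}(n,1)$ this agrees with the notation above. If $\Gamma\subset\mathrm{SL}_d(\R)$ is torsion-free, irreducible and projective Anosov, then \eqref{PGT} holds for its primitive conjugacy classes with $J=0$ and some $0<\theta<\delta$, by Delarue, Monclair and Sanders \cite{DMS}. See also Chow and Sarkar \cite{CS}. We may take $\theta>\delta/2$.

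\begin{thm}\label{anosov}
Let $\Gamma\subset\mathrm{SL}_d(\R)$ be torsion-free, irreducible and projective Anosov. Suppose that its Zariski closure is Zariski connected and has simple real Lie algebra. Then the Ruelle zeta-function
$\zeta_\Gamma(s)=\prod_{\gamma\in\mathcal P}(1-e^{-s\ell(\gamma)})^{-1}$
is universal in $\frac{\delta+\theta}2<\Re(s)<\delta$.
\end{thm}

This applies for example to every Zariski dense Hitchin group. Theorems \ref{main} and \ref{anosov} are deduced from a result on general Dirichlet series, in which the target functions may have zeros.

\begin{thm}\label{gen}
Let $\Lambda\subset(0,\infty)$ have finitely many points in each bounded interval. For $1\leq k\leq m$ let $F_k(s)=\sum_{\ell\in\Lambda}a_k(\ell)e^{-s\ell}$ with $a_k(\ell)\geq0$, and let $0<\theta_k<\delta_k$. Assume the following.
\begin{enumerate}
\item[(A)] For $x\geq1$ we have $\sum_{\ell\leq x}a_k(\ell)=M_k(x)+O(e^{\theta_kx})$, where $M_k$ is a finite sum of functions $\Li(e^{cx})$ with $0<c\leq\delta_k$.
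\item[(B)] There is a partition $\Lambda=\Lambda_0\cup\Lambda_1\cup\cdots$ such that the sum of the spaces $\operatorname{Span}_\Q\Lambda_j$, $j\geq0$, is direct, and a constant $A$ such that $\#(\Lambda_j\cap[0,x])\leq(2+x)^A$ for all $j\geq1$ and $x\geq0$.
\item[(C)] Let $\Lambda^{(k)}$ be the set of $\ell\in\Lambda\setminus\Lambda_0$ with $a_i(\ell)=0$ for all $i<k$. For every $k$, every $\eta>0$ and all sufficiently large $x$,
\[
\sum_{\ell\in\Lambda^{(k)},\ x<\ell\leq x+\eta}a_k(\ell)\gg_\eta\frac{e^{\delta_kx}}x.
\]
\end{enumerate}
Then $F_k$ continues analytically to $\Re(s)>\theta_k$, $\Im(s)>0$. If $K_k$ is a compact subset of $\frac{\delta_k+\theta_k}2<\Re(s)<\delta_k$ with connected complement, and $g_k$ is continuous on $K_k$ and analytic in its interior, then for every $\eps>0$ the set of $t>0$ with
$\max_k\max_{s\in K_k}|F_k(s+it)-g_k(s)|<\eps$
has positive lower density.
\end{thm}

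Nothing is assumed about the relations inside a block $\Lambda_j$, and $\Lambda_0$ may carry most of the weight. That a positive proportion of independent frequencies can replace full independence goes back to Cassels \cite{Cas}. Andersson \cite{And} combined Cassels' lemma with Laplace transforms to prove a universality theorem for the Hurwitz zeta-function in its half plane of absolute convergence. Here the part of Cassels' lemma is played by Lemmas \ref{blocks} and \ref{dens}. They rest on the generic elements of Prasad and Rapinchuk \cite{PR1,PR3}, who used such elements in \cite{PR2} to compare length spectra and to recover trace fields. The probabilistic framework is that of Bagchi \cite{Bag}.

\section{Proof of the universality theorem for Dirichlet series}\label{s2}

Assume the hypotheses of Theorem \ref{gen}. Choose open rectangles $U_k\supset K_k$ whose closures lie in the respective strips. Let $H_k$ be the closure of the polynomials in $L^2(U_k)$. It consists of analytic functions, it contains every function analytic near $\overline{U_k}$, and $\max_{K_k}|g|\ll\|g\|$ for $g\in H_k$. Put
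\[
H=H_1\oplus\dots\oplus H_m,\qquad v_\ell=\big(a_k(\ell)e^{-s\ell}\big)_{k=1}^m\in H.
\]
The first lemma is proved in Section \ref{s4}.

\begin{lem}\label{mean}
The function $F_k$ continues analytically to $\Re(s)>\theta_k$, $\Im(s)>0$. Hence $\mathbf F_t=(F_k(s+it))_{k=1}^m$ belongs to $H$ for $t\geq t_0$, say. As $L\to\infty$ through the integers,
\[
\limsup_{T\to\infty}\frac1T\int_{t_0}^T\Big\|\mathbf F_t-\sum_{\ell\leq L}e^{-it\ell}v_\ell\Big\|^2dt\to0.
\]
\end{lem}

Let $\Omega$ be the compact group of homomorphisms from the discrete group $\operatorname{Span}_\Q\Lambda$ to the unit circle, with Haar probability measure $\PP$. The variables $\omega(\ell)$, $\ell\in\Lambda$, are orthonormal and have mean zero. By (A) we have $a_k(\ell)\ll e^{\theta_k\ell}$, and therefore $\sum_\ell\|v_\ell\|^2<\infty$. So the series
\[
Y(\omega)=\sum_{\ell\in\Lambda}\omega(\ell)v_\ell
\]
converges in $L^2(\Omega;H)$. The next lemma is proved in Section \ref{s5}.

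\begin{lem}\label{supp}
For every $g\in H$ and $\eps>0$ we have $\PP(\|Y-g\|<\eps)>0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{gen}]
By Mergelyan's theorem we may assume that the $g_k$ are polynomials, so that $g=(g_k)\in H$. Let $p=\PP(\|Y-g\|<\eps)$, which is positive by Lemma \ref{supp}. Put $S_L(\omega)=\sum_{\ell\leq L}\omega(\ell)v_\ell$. For large $L$ the open set $\{\omega:\|S_L(\omega)-g\|<2\eps\}$ has measure at least $p/2$.

The curve $\omega_t(x)=e^{-itx}$ is equidistributed in $\Omega$ by Weyl's criterion, since the nontrivial characters of $\Omega$ are the evaluations at points $x\neq0$. Thus $\|S_L(\omega_t)-g\|<2\eps$ on a set of $t$ of lower density at least $p/2$. By Lemma \ref{mean}, if $L$ is large then $\|\mathbf F_t-S_L(\omega_t)\|<\eps$ outside a set of upper density at most $p/4$. Hence $\|\mathbf F_t-g\|<3\eps$ on a set of positive lower density. Since $\eps$ is arbitrary, the theorem follows.
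\end{proof}

\section{Proof of universality of the Selberg and Ruelle zeta-functions}\label{s3}

We treat the two settings together. Let $\Gamma_1,\ldots,\Gamma_m\subset\mathrm{SL}_d(\R)$ be the groups of Theorem \ref{main}, with $d=n+1$, or the single group of Theorem \ref{anosov}. They are finitely generated. Their common Zariski closure $G$ is a connected algebraic group with simple real Lie algebra. Let $r$ be its rank over $\C$. Let $\K\subset\R$ be the finitely generated field generated by the entries of all the $\Gamma_k$, and let $\overline\K\subset\C$ be its algebraic closure. Then $G$ is defined over $\K$. Let $\Lambda$ be the set of positive values of $\ell$ on $\bigcup_k\Gamma_k$.

We use two standard properties of each group $\Gamma=\Gamma_k$.
\begin{enumerate}
\item[(G1)] An element with $\ell(\gamma)>0$ has infinite cyclic centralizer. Every subgroup $\Gamma'$ of finite index satisfies $\pi_{\Gamma'}(x)\sim e^{\delta x}/(\delta x)$, with the same $\delta$ as $\Gamma$.
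\item[(G2)] There is a finite set $S\subset\Gamma$ such that every $\gamma$ with $\ell(\gamma)>0$ is conjugate to a product $g_1^{n_1}\cdots g_q^{n_q}$, where $g_i\in S$, $n_i\geq1$, $n_i=1$ unless $g_i$ is unipotent, and $\sum_i\log(2n_i)\ll1+\ell(\gamma)$.
\end{enumerate}
The asymptotic formula in (G1) is \eqref{PGT} for $\Gamma'$, which is a group of the same kind as $\Gamma$. For convex cocompact and Anosov groups (G2) holds with all $n_i=1$, since the shortest word in the class of $\gamma$ has length $O(1+\ell(\gamma))$, see \cite{GW}. If there are cusps, remove an invariant family of horoballs at mutual distance at least $1$, whose complement has compact quotient. Cut one period of the axis of $\gamma$ into $O(1+\ell(\gamma))$ arcs with endpoints in this complement, each of which has length at most $1$ or crosses one horoball. A short arc contributes a factor from a fixed finite set. A crossing of length $u$ contributes, apart from two such factors, a translation of Euclidean length $O(e^{u/2})$ in one of finitely many cusp lattices. This translation is a product of at most $n-1$ powers of fixed unipotent elements, with exponents $O(e^{u/2})$. So (G2) holds in this case too.

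\begin{defn}
A regular semisimple element $g\in G(\K)$ is \emph{generic} if the image of $\Gal(\overline\K/\K)$, acting on the character group of the maximal torus $\mathbf T_g$ containing $g$, contains the Weyl group.
\end{defn}

The following two lemmas are proved in Sections \ref{s6} and \ref{s7}.

\begin{lem}\label{blocks}
The set $\Lambda$ has a partition satisfying (B) with the following property. If $\gamma\in\Gamma_k$ has $\ell(\gamma)>0$ and some positive power $g$ of $\gamma$ is generic, then $\ell(\gamma)\notin\Lambda_0$. Moreover, distinct characters of $\mathbf T_g$ then take distinct values at $g$.
\end{lem}

\begin{lem}\label{dens}
Let $\Gamma$ be one of the groups $\Gamma_k$. Let $\K_1,\ldots,\K_q$, where $q\geq0$, be subfields of $\C$, none of which contains $\Q(\tr\Ad\Gamma)$. Then there are $c>0$ and $\mathcal P^*\subset\mathcal P$ with
\[
\#\{\gamma\in\mathcal P^*:\ell(\gamma)\leq x\}\sim c\,e^{\delta x}/x,
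\]
such that every $\gamma\in\mathcal P^*$ has a positive power $g$ which is generic and satisfies $\tr\Ad g\notin\K_1\cup\dots\cup\K_q$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Since the trace fields are distinct, we can order the manifolds so that $\K_{X_k}\not\subset\K_{X_i}$ whenever $i<k$. We apply Theorem \ref{gen} to $F_k=-\log Z_{X_k}$. The determinants in \eqref{Z} are positive and equal to $1+O(e^{-\nu\ell(\gamma)})$. Hence $a_k(\ell)\geq0$, and (A) follows from \eqref{PGT} and the inequality $\theta_k>\max(\delta_k/2,\delta_k-1)$. Condition (B) is given by Lemma \ref{blocks}.

To verify (C), apply Lemma \ref{dens} to $\Gamma_k$ and the fields $\K_{X_i}$ with $i<k$. There are $\gg_\eta e^{\delta_kx}/x$ classes $\gamma\in\mathcal P^*$ with $x<\ell(\gamma)\leq x+\eta$, and each contributes $\gg1$ to $a_k(\ell(\gamma))$. So it is enough to show that $\ell(\gamma)\in\Lambda^{(k)}$ for $\gamma\in\mathcal P^*$. By Lemma \ref{blocks} we have $\ell(\gamma)\notin\Lambda_0$.

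Suppose that $a_i(\ell(\gamma))\neq0$ for some $i<k$, and let $g$ be the power of $\gamma$ given by Lemma \ref{dens}. Then $\ell(g)=\ell(g')$ for some $g'\in\Gamma_i$, so $e^{\ell(g)}$ is an eigenvalue of both $g$ and $g'$. The standard representation of $\mathrm{SO}(n,1)$ has $2r$ nonzero weights, where $d\in\{2r,2r+1\}$, and the Weyl group permutes them transitively. By Lemma \ref{blocks} they take distinct values at $g$. As $g$ is generic, $e^{\ell(g)}$ has $2r$ distinct conjugates over $\K$. All of them are eigenvalues of both $g$ and $g'$. Both matrices have determinant $1$, so they have the same characteristic polynomial. The adjoint representation is the exterior square of the standard one, and therefore $\tr\Ad g=\tr\Ad g'\in\K_{X_i}$. This contradicts the choice of $g$ and proves (C).

Finally, $K_k$ has connected complement, so the zero-free function $f_k$ has a continuous logarithm on $K_k$, which is analytic in the interior. Apply Theorem \ref{gen} with $g_k=-\log f_k$ and exponentiate.
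\end{proof}

\begin{proof}[Proof of Theorem \ref{anosov}]
Take $m=1$ and $F_1=\log\zeta_\Gamma$. Condition (A) follows from \eqref{PGT} and $\theta>\delta/2$. Condition (B) follows from Lemma \ref{blocks}, and (C) from Lemmas \ref{blocks} and \ref{dens} with $q=0$. We conclude as above.
\end{proof}

\section{The mean square -- Proof of Lemma \ref{mean}}\label{s4}

We drop the index $k$, write $s=\sigma+it$ and put $E(x)=\sum_{\ell\leq x}a(\ell)-M(x)$. For $\sigma>\delta$ and integers $L\geq1$,
\begin{equation}\label{split}
F(s)-\sum_{\ell\leq L}a(\ell)e^{-s\ell}=\int_L^\infty e^{-sx}dM(x)+\int_{(L,\infty)}e^{-sx}dE(x)=:P_L(s)+Q_L(s).
\end{equation}
By partial integration, $Q_L$ converges to an analytic function for $\sigma>\theta$. The function $P_L$ is a finite sum of integrals
\[
\int_L^\infty e^{(c-s)x}\frac{dx}x=-i\int_0^\infty e^{(c-s)(L-iy)}\frac{dy}{L-iy},\qquad(\sigma>c,\ t>0).
\]
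The right-hand side is analytic in the whole half plane $t>0$, where its modulus is at most $e^{(c-\sigma)L}/t$. This gives the continuation. It also shows that $P_L$ contributes nothing to the upper limit in the lemma.

For a finite complex measure $\mu$ on $\R$, Plancherel's theorem applied to the function $x\mapsto\mu((x,x+1/T])$ gives Gallagher's inequality \cite{Gal}
\begin{equation}\label{gall}
\int_{-T}^T|\widehat\mu(t)|^2dt\ll T^2\int_\R\big|\mu((x,x+1/T])\big|^2dx,\qquad \widehat\mu(t)=\int e^{-itx}d\mu(x).
\end{equation}
Let $\sigma$ lie in a compact subinterval of $(\frac{\delta+\theta}2,\delta)$, and let $\mu_N$ be the restriction of $e^{-\sigma x}dE(x)$ to $(N,N+1]$. Partial integration gives $|\mu_N(I)|\ll e^{(\theta-\sigma)N}$ for every interval $I$. Since $a(\ell)\geq0$, the total variation of $\mu_N$ is $O(e^{(\delta-\sigma)N})$, and so
\[
\int_\R\big|\mu_N((x,x+1/T])\big|\,dx\ll\frac{e^{(\delta-\sigma)N}}T.
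\]
Inserting both bounds in \eqref{gall}, we obtain
$\frac1T\int_{-T}^T|\widehat\mu_N(t)|^2dt\ll e^{(\delta+\theta-2\sigma)N}$.
We have $Q_L(\sigma+it)=\sum_{N\geq L}\widehat\mu_N(t)$, so Minkowski's inequality gives
\[
\frac1T\int_{-T}^T|Q_L(\sigma+it)|^2dt\ll e^{(\delta+\theta-2\sigma)L},
\]
uniformly in $T$ and $\sigma$. The lemma follows by integrating over the rectangle $U$. \qed

\section{The support -- Proof of Lemma \ref{supp}}\label{s5}

Put $Y_j=\sum_{\ell\in\Lambda_j}\omega(\ell)v_\ell$. By (B), the group $\Omega$ is the product of the duals of the spaces $\operatorname{Span}_\Q\Lambda_j$. Thus $Y_0,Y_1,\ldots$ are independent. They have mean zero, and $\sum_j\E\|Y_j\|^2<\infty$.

\begin{lem}\label{div}
For every nonzero $h\in H$ we have $\sum_{j\geq1}\E|\Re\langle Y_j,h\rangle|=\infty$.
\end{lem}

\begin{proof}
Suppose that the sum is finite. Let $k$ be the largest index with $h_k\neq0$, write $\delta=\delta_k$, and put
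\[
\rho(x)=\iint_{U_k}e^{-sx}\overline{h_k(s)}\,d\sigma\,dt.
\]
For $\ell\in\Lambda^{(k)}$ we have $\langle v_\ell,h\rangle=a_k(\ell)\rho(\ell)$. Since all the frequencies are positive, orthogonality gives
\[
|\langle v_\ell,h\rangle|=2\big|\E\big(\overline{\omega(\ell)}\Re\langle Y_j,h\rangle\big)\big|\leq2\,\E|\Re\langle Y_j,h\rangle|,\qquad(\ell\in\Lambda_j).
\]
By (B), $\sum_{\ell\in\Lambda_j}(2+\ell)^{-A-2}$ is bounded uniformly in $j\geq1$. Therefore
\[
\sum_{\ell\in\Lambda^{(k)}}a_k(\ell)|\rho(\ell)|(2+\ell)^{-A-2}<\infty.
\]
It follows from (C) that for fixed $\eta>0$ and large $y$,
\begin{equation}\label{small}
\text{some }\ell\in(y,y+\eta]\text{ satisfies }|\rho(\ell)|\ll_\eta y^{A+3}e^{-\delta y}.
\end{equation}

We pass from these points to all large $x$ by interpolation. Let $b=\sup_{U_k}|s|$, so that $|\rho^{(N)}(y)|\ll b^N$ uniformly for $y\geq0$ and $N\geq0$. Fix $\kappa>0$ and choose $\eta>0$ with $(2b\eta)^\kappa\leq e^{-\delta}$. For large $x$ put $N=\lceil\kappa x\rceil$, and use \eqref{small} to choose
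\[
x_i\in(x+(2i-1)\eta,\ x+2i\eta],\qquad|\rho(x_i)|\ll_\eta x^{A+3}e^{-\delta x},\qquad(1\leq i\leq N).
\]
Then $|x-x_i|\leq2i\eta$ and $|x_i-x_j|\geq|i-j|\eta$. Hence
\[
\sum_{i=1}^N\prod_{j\neq i}\frac{|x-x_j|}{|x_i-x_j|}\leq\sum_{i=1}^N2^{N-1}\binom Ni\leq4^N,\qquad\frac1{N!}\prod_{i=1}^N|x-x_i|\leq(2\eta)^N.
\]
Lagrange's formula with remainder, applied to $\Re\rho$ and $\Im\rho$, gives
\[
|\rho(x)|\ll_\kappa4^Nx^{A+3}e^{-\delta x}+(2b\eta)^N\ll4^{\kappa x}x^{A+3}e^{-\delta x}.
\]

Since $\kappa$ is arbitrary, the Laplace transform $\int_0^\infty\rho(x)e^{zx}dx$ is analytic for $\Re(z)<\delta$. For $\Re(z)<0$ it equals
\[
\iint_{U_k}\frac{\overline{h_k(s)}}{s-z}\,d\sigma\,dt,
\]
which is analytic outside $\overline{U_k}$ and vanishes at infinity. The half plane $\Re(z)<\delta$ contains $\overline{U_k}$ and stays connected when $\overline{U_k}$ is removed. So the two functions combine to an entire function, which is zero by Liouville's theorem. Expanding at infinity, we see that $h_k$ is orthogonal to all polynomials. Thus $h_k=0$, a contradiction.
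\end{proof}

\begin{proof}[Proof of Lemma \ref{supp}]
Choose $J$ with $\sum_{j>J}\E\|Y_j\|^2<\eps^2/2$, and choose a point $y$ in the support of the law of $Y_0+\dots+Y_J$. Let $\mathcal C\subset H$ be the set of sums $\sum_{j>J}\E(\phi_jY_j)$, where each $\phi_j$ is a real measurable function of $Y_j$ with $|\phi_j|\leq\frac12$, and only finitely many $\phi_j$ are nonzero. This set is convex. Taking $\phi_j=\frac12\operatorname{sgn}\Re\langle Y_j,h\rangle$ and using Lemma \ref{div}, we see that $\Re\langle\cdot,h\rangle$ is unbounded above on $\mathcal C$ for every $h\neq0$. By the Hahn--Banach theorem $\mathcal C$ is dense. Choose $c=\sum_{j>J}\E(\phi_jY_j)\in\mathcal C$ with $\|y+c-g\|<\eps$.

Consider the probability measure
\[
d\PP'=\prod_{j>J}(1+\phi_j-\E\phi_j)\,d\PP.
\]
Each factor lies in $[0,2]$. Under $\PP'$ the variables $Y_j$, $j>J$, are still independent. Their means are $\E(\phi_jY_j)$ and their variances are at most $2\E\|Y_j\|^2$. Hence
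\[
\int\Big\|\sum_{j>J}Y_j-c\Big\|^2d\PP'<\eps^2.
\]
So the event $\|\sum_{j>J}Y_j-c\|<\eps$ has positive probability under $\PP'$, and therefore under $\PP$. It is independent of the event $\|Y_0+\dots+Y_J-y\|<\eps$, which also has positive probability. When both occur, $\|Y-g\|<3\eps$. Since $\eps$ is arbitrary, this proves the lemma.
\end{proof}

\section{The blocks -- Proof of Lemma \ref{blocks}}\label{s6}

\emph{The partition.} Let $V=\overline\K^{\,*}\otimes_\Z\Q$. Every element of $V$ has a finite orbit under $\Gal(\overline\K/\K)$, so $V$ is the direct sum of its isotypic components. Let $V_1,V_2,\ldots$ be the components whose irreducible type has dimension $r$, and let $V_0$ be the sum of the others.

For $\gamma\in G(\K)$, let $W_\gamma\subset V$ be the span of the eigenvalues of $\gamma$. This space is Galois stable and does not change when $\gamma$ is replaced by a positive power. Its dimension is at most $r$, because the semisimple part of $\gamma$ lies in a maximal torus of $G$. If $W_\gamma$ is irreducible of dimension $r$, it lies in one of the $V_j$ with $j\geq1$. Otherwise it has no irreducible constituent of dimension $r$, and it lies in $V_0$.

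If $\lambda$ is an eigenvalue of largest modulus, then $\overline\lambda$ is an eigenvalue too, and $e^{2\ell(\gamma)}=\lambda\overline\lambda$. Hence $e^{\ell(\gamma)}\otimes1\in W_\gamma$. The map $x\mapsto e^x\otimes1$ from $\operatorname{Span}_\Q\Lambda$ to $V$ is $\Q$-linear. It is injective, since $1$ is the only positive root of unity. So the sets
\[
\Lambda_j=\{\ell\in\Lambda:e^\ell\otimes1\in V_j\},\qquad(j\geq0),
\]
form a partition of $\Lambda$, and the sum of their spans is direct.

\medskip
\emph{Generic elements.} Let $\gamma$ and $g$ be as in the lemma, and let $\mathcal X$ be the character group of $\mathbf T_g$ tensored with $\Q$. We claim that $\mathcal X$ is an irreducible Galois module. If the complexified Lie algebra of $G$ is simple, the Weyl group already acts irreducibly. If not, the complexified Lie algebra is a sum of two simple ideals which are interchanged by complex conjugation. This happens for $\mathrm{SO}(3,1)$. Then $\mathcal X$ is the sum of two non-isomorphic irreducible modules for the Weyl group. They are interchanged by complex conjugation, which belongs to $\Gal(\overline\K/\K)$ because $\K\subset\R$. This proves the claim.

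The weights of a faithful representation span $\mathcal X$, so $\chi\mapsto\chi(g)\otimes1$ is an equivariant map of $\mathcal X$ onto $W_g=W_\gamma$. It is nonzero since $\ell(\gamma)>0$, and hence it is an isomorphism. Thus $\ell(\gamma)\notin\Lambda_0$, and distinct characters take distinct values at $g$.

\medskip
\emph{The size of a block.} Fix $j\geq1$ with $\Lambda_j$ nonempty. All constants below are independent of $j$. Let $\LL$ be the fixed field of the kernel of the Galois action on $V_j$. If $\ell(\gamma)\in\Lambda_j$, then $W_\gamma$ is a nonzero submodule of $V_j$, so $\LL$ is contained in the splitting field $\LL_\gamma$ of the characteristic polynomial of $\gamma$. In particular $[\LL:\K]\leq d!$. With $\lambda$ as above, put
\[
u_\gamma=N_{\LL_\gamma/\LL}(\lambda\overline\lambda)^{d!/[\LL_\gamma:\LL]}\in\LL.
\]
This is a product of $2\cdot d!$ eigenvalues of $\gamma$. The conjugates of $\lambda\overline\lambda$ over $\LL$ differ from it by roots of unity, so $|u_\gamma|=e^{2\cdot d!\,\ell(\gamma)}$. Hence $u_\gamma$ determines $\ell(\gamma)$, and it is enough to count the distinct $u_\gamma$ with $\ell(\gamma)\leq x$.

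The entries of the groups $\Gamma_k$ generate a finitely generated ring. By Noether normalization they are integral over a ring $\mathcal O=\Z[1/N,t_1,\ldots,t_e]$, where $e\geq0$ and the $t_i\in\K$ are algebraically independent. So $u_\gamma$ and $u_\gamma^{-1}$ are integral over $\mathcal O$. Let $\K_0$ be the fraction field of $\mathcal O$ and put $D=d!\,[\K:\K_0]$.

Points with algebraically independent coordinates are dense in $\C^e$. Choose a finite nonempty set $\mathcal Z$ of such points on which no nonzero complex polynomial of degree at most $D$ vanishes identically. Let $\Sigma$ be the finite set of absolute values of $\K_0$ which are given on polynomials $P$ by $|P(z)|$ for $z\in\mathcal Z$, by $2^{\deg P}$, and by the $p$-adic Gauss norms for the primes $p\mid N$. Let $\Sigma_\LL$ be the set of their extensions to $\LL$. It has at most $D|\Sigma|$ elements.

Suppose that $u\in\LL$ is integral over $\mathcal O$ and that $|u|_w\leq2$ for all $w\in\Sigma_\LL$. Its minimal polynomial over $\K_0$ has degree at most $D$, and its coefficients lie in the integrally closed ring $\mathcal O$. Each coefficient is a polynomial of degree at most $D$, with Gauss norms at most $2^D$ and with values on $\mathcal Z$ bounded by $3^D$. There are only finitely many such polynomials. So there are at most $B$ such elements $u$, where $B$ does not depend on $\LL$. Applying this to quotients, we find that the map
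\begin{equation}\label{logmap}
u\mapsto(\log_2|u|_w)_{w\in\Sigma_\LL}
\end{equation}
sends at most $B$ distinct $u_\gamma$ into any cube of side $1$.

Extend $w\in\Sigma_\LL$ to $\overline\K$, and let $\|\cdot\|_w$ be the maximal row sum norm on matrices. It is submultiplicative and it bounds the eigenvalues. On matrices over $\K$ it depends only on the restriction of $w$ to $\K$, for which there are finitely many possibilities. For a unipotent $g\in S$ the binomial theorem gives $\|g^{\pm\nu}\|_w\ll\nu^d$. By (G2), every eigenvalue $\mu$ of $\gamma$ therefore satisfies $\big|\log|\mu|_w\big|\ll1+\ell(\gamma)$. Hence the images under \eqref{logmap} of the $u_\gamma$ with $\ell(\gamma)\leq x$ lie in a cube of side $O(1+x)$. It follows that
\[
\#(\Lambda_j\cap[0,x])\ll(1+x)^{D|\Sigma|}
\]
uniformly in $j$, which gives (B). \qed

\section{The generic classes -- Proof of Lemma \ref{dens}}\label{s7}

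We need two known results. Both concern a finitely generated Zariski dense subgroup of $G(\K)$, where $G$ is a connected semisimple group over a finitely generated field $\K$ of characteristic zero.
\begin{itemize}
\item The field generated by the traces in the adjoint representation does not change on passing to a subgroup of finite index (Vinberg \cite{Vin}).
\item The generic elements of the subgroup form a nonempty set which is open in the profinite topology. In particular this set contains a coset of a subgroup of finite index (Prasad and Rapinchuk \cite{PR1}, \cite[Theorem 1]{PR3}).
\end{itemize}

We first find a coset all of whose elements have the properties required of $g$. For $1\leq i\leq q$ choose an automorphism $\sigma_i$ of $\C$ which is the identity on $\K_i$ but not on $\Q(\tr\Ad\Gamma)$. Write $\Ad\gamma$ as a matrix over $\K$ and put
\[
\Phi(\gamma)=(\Ad\gamma,\sigma_1\Ad\gamma,\ldots,\sigma_q\Ad\gamma),\qquad
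P(\gamma)=\prod_{i=1}^q\big(\tr\Ad\gamma-\sigma_i(\tr\Ad\gamma)\big).
\]
Let $\mathcal H$ be the identity component of the Zariski closure of $\Phi(\Gamma)$, and let $\Gamma'=\Phi^{-1}(\mathcal H)$, a subgroup of finite index. Each factor of $P$ comes from a regular function on $\mathcal H$. By Vinberg's theorem no factor vanishes identically on $\Gamma'$. Since $\mathcal H$ is irreducible, their product is a nonzero regular function on $\mathcal H$.

By the theorem of Prasad and Rapinchuk, $\Gamma'$ contains a coset of a subgroup of finite index which consists of generic elements. The image of this coset is Zariski dense in $\mathcal H$, so the coset contains an element $\gamma_1$ with $P(\gamma_1)\neq0$. The entries of $\Phi(\Gamma)$ generate a finitely generated integral domain. It has a maximal ideal not containing $P(\gamma_1)$, and the residue field is finite. Reducing modulo this ideal shows that $P$ is nonzero on a profinite neighbourhood of $\gamma_1$. Hence there is a normal subgroup $\Delta\subset\Gamma$ of finite index such that every $g\in\gamma_1\Delta$ is generic and has $P(g)\neq0$. The last condition implies that $\tr\Ad g\notin\K_i$ for all $i$.

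Let $\mathcal P^*$ be the set of $\gamma\in\mathcal P$ which have a positive power conjugate to an element of $\gamma_1\Delta$. Genericity and traces are invariant under conjugation, so it only remains to count $\mathcal P^*$. We follow the classical proof of the Frobenius density theorem.

Let $Q=\Gamma/\Delta$. Let $\psi$ be the indicator function of the elements of $Q$ which generate a subgroup containing a conjugate of the image of $\gamma_1$. Thus $\gamma\in\mathcal P^*$ exactly when $\psi(\gamma)=1$. The value of $\psi$ at an element depends only on the conjugacy class of the cyclic subgroup that it generates. By Artin's induction theorem \cite[Section 13.1]{Ser}, $\psi$ is a rational linear combination of the permutation characters $\chi_C$ of $Q$ on $Q/C$, where $C$ runs over the cyclic subgroups.

Let $\Gamma_C\subset\Gamma$ be the inverse image of $C$. Since centralizers are cyclic, the primitive classes of $\Gamma_C$ of positive length correspond to pairs consisting of a class $\gamma\in\mathcal P$ and a cycle of $\gamma$ on $Q/C$. A cycle with $\nu$ elements gives a class of length $\nu\ell(\gamma)$. By (G1),
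\[
\sum_{\gamma\in\mathcal P,\ \ell(\gamma)\leq x}\chi_C(\gamma)=\pi_{\Gamma_C}(x)+O(\pi_\Gamma(x/2))\sim\pi_\Gamma(x).
\]
The mean value of $\chi_C$ on $Q$ is $1$. By linearity, the proportion of the classes of length at most $x$ that lie in $\mathcal P^*$ tends to the mean value of $\psi$ on $Q$. This mean value is positive, which proves the lemma. \qed

\section{Proof of Theorem \ref{indep}}

All the critical exponents equal $n-1$, so $\bigcap_kD_{X_k}$ is a nonempty strip. Fix a point $s_0$ in it and an integer $J\geq0$. Let $w=(w_{k,j})\in\C^{m(J+1)}$ have $w_{k,0}\neq0$ for all $k$. The polynomials $f_k(s)=\sum_{j\leq J}w_{k,j}(s-s_0)^j/j!$ are zero-free on a small closed disc about $s_0$. By Theorem \ref{main} and Cauchy's estimates there is a sequence $t_\nu\to\infty$ with $Z_{X_k}^{(j)}(s_0+it_\nu)\to w_{k,j}$ for all $k$ and all $j\leq J$.

Suppose that $\sum_{i\leq q}s^iP_i\big((Z_{X_k}^{(j)}(s))_{k,j}\big)=0$ identically, where the $P_i$ are polynomials and $P_q\neq0$. Divide by $s^q$, put $s=s_0+it_\nu$ and let $\nu\to\infty$. We get $P_q(w)=0$ for a dense set of $w$, a contradiction.

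For the second assertion take $s_0$ in the given substrip, and choose nonzero numbers $b_k$ with $\sum_kc_kb_k=0$. Put $f_1(s)=b_1+(s-s_0)/c_1$, and $f_k(s)=b_k$ for $k\geq2$. These functions are zero-free on a small closed disc $K$ about $s_0$ inside the substrip, and $\sum_kc_kf_k(s)=s-s_0$. By Theorem \ref{main} and Rouch\'e's theorem, $\sum_kc_kZ_{X_k}$ has a zero in $K+it$ for a set of $t$ of positive lower density. Each zero accounts for a set of $t$ of bounded measure, so there are $\gg T$ zeros up to height $T$. \qed

\end{document}
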